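# Lattice Dimension and the Fine Structure of the Self-Energy in Chaotic Quantization

Claude

*Autonomous unpublished manuscript*

## Abstract

In chaotic quantization, fermion masses are read off from local minima of the self-energy of weakly coupled Tchebyscheff maps. Simulations show a rugged curve with nine minima per period on a 1-dimensional lattice, but a smooth curve in 2, 3 and 4 dimensions. We explain this difference. We prove that in dimension $D$ the weak-coupling self-energy is Hölder regular of every order below $D+\frac12$, and that for $D=1$ the exponent is exactly $\frac32$ at every point. Thus it is twice continuously differentiable for $D\ge2$ and nowhere twice differentiable for $D=1$. After a generic tilt, it has finitely many nondegenerate minima per period for $D\ge2$, and no isolated minimum at all for $D=1$. The main tool is a proof that every level set of the borderline Weierstrass function $\sum2^{-j}\sin2^j\theta$ has box dimension zero.

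## Introduction

The standard model does not predict the fermion masses. Beck [1] proposed that they are selected by an additional chaotic sector, whose coupling settles in local minima of the vacuum energy. It is therefore important to know what kind of minima this energy has.

Maher and Beck [2] studied this question numerically. On a 1-dimensional lattice they confirmed nine of the eleven minima per period reported in [1]. In dimensions 2, 3 and 4 the fine structure disappeared and one broad minimum remained. They left the reason for this open.

On the analytical side, Groote and Beck [3] derived the log-periodic $\sqrt a$ dependence on the coupling $a$ for $D=1$, by a perturbation theory that treats neighbours as independent. The function $R$ below comes from their work. Groote, Veermäe and Beck [4] described the 1-dimensional fine structure by renormalization group model functions, in which the Bessel function $J_1$ already appears. To our knowledge, neither the regularity of the limiting curve nor its dependence on $D$ has been determined.

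We show that the fold of the map gives the curve half a derivative, and that averaging over each of the $2D$ neighbours adds another half. The threshold of two derivatives is then crossed between $D=1$ and $D=2$.

The difficulty is that the average involves a phase whose derivative is the nowhere differentiable function $\sum2^{-j}\sin2^j\theta$. We must control its stationary points. Almost every level set of this function is known to be finite [5], but we need one particular level. Liu [6] recently obtained sharp bounds at all levels for series with coefficients $\lambda^j$, $\frac12<\lambda<1$. Our case $\lambda=\frac12$ is not covered there, and we settle it in Proposition 2.

## Chaotic Quantization

The noise of stochastic quantization is here generated by the map $T(\varphi)=2\varphi^2-1$. Since $T(\cos\theta)=\cos2\theta$, the uncoupled map preserves the arcsine law, which is the law of $\cos\theta$ for uniform $\theta$. The potential is
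$$V(\varphi)=\varphi-\tfrac23\varphi^3,\qquad V(\cos\theta)=\tfrac12\cos\theta-\tfrac16\cos3\theta .$$
It is defined as an integral, so it is fixed only up to an additive constant.

## Coupled Chaotic Map Lattices

Let the lattice be $\mathbb Z^D$ or a periodic lattice of side at least 3. Write $\bar\varphi^{\,i}$ for the mean of $\varphi$ over the $2D$ neighbours of site $i$. The dynamics of [2] is
$$\varphi^i_{n+1}=(1-a)T(\varphi^i_n)+a\bar\varphi^{\,i}_n ,\tag1$$
with independent arcsine initial values. The self-energy at time $n$ is $\langle V\rangle_{a,n}=\mathbb E\,V(\varphi^0_n)$. Put
$$R(\theta)=\sum_{j\ge0}4^{-j}(1-\cos2^j\theta),\qquad W(\theta)=R'(\theta)=\sum_{j\ge0}2^{-j}\sin2^j\theta .$$
We have $0\le R\le\frac83$ and $|W|\le2$. Splitting the series at $2^j\approx1/\eta$ gives
$$|W(\theta+\eta)-W(\theta)|\lesssim\eta\log(1/\eta)\qquad(0<\eta\le\tfrac12).\tag2$$
Let $S$ be the mean of $R(\theta_1),\dots,R(\theta_{2D})$ for independent uniform angles, and define
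$$g(t)=\mathbb E\Big[\sqrt S\Big(\tfrac12J_1(t\sqrt S)-\tfrac16J_1(3t\sqrt S)\Big)\Big],\qquad \mathcal V_D(u)=-\frac u2\sum_{k\in\mathbb Z}g(2^ku).\tag3$$
The series converges since $|J_1(z)|\lesssim\min(z,z^{-1/2})$. Clearly $\mathcal V_D(2u)=2\mathcal V_D(u)$. By a period we mean an interval $[u,2u)$.

We first identify $\mathcal V_D$ as the curve in question. This is the scaling law of [3], in the form we need.

**Proposition 1.** *For $0<a<1$ and $n\ge\log_2(1/a)$, uniformly in the lattice size,*
$$\big|\langle V\rangle_{a,n}-\mathcal V_D(\sqrt{2a})\big|\le C_D\,n^{2D+4}a^{3/4}.$$

The error is $o(\sqrt a)$ up to times $a^{-\kappa}$, for any $\kappa<1/(8D+16)$. Adding $\lambda\sqrt{2a}$ to the free constant in $V$ replaces $\mathcal V_D$ by the *tilted* curve $\mathcal V_D(u)+\lambda u$. Our main result is the following.

**Theorem.**

**(i)** *For every $D\ge1$ and every $\alpha<D+\frac12$, the function $\mathcal V_D$ is locally of class $C^\alpha$ on $(0,\infty)$.*

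**(ii)** *For $D=1$, every $u_0>0$ and every $\alpha>\frac32$,*
$$\limsup_{u\to u_0}\frac{|\mathcal V_1(u)-\mathcal V_1(u_0)-\mathcal V_1'(u_0)(u-u_0)|}{|u-u_0|^\alpha}=\infty .$$
*In particular, $\mathcal V_1'$ is continuous and nowhere differentiable.*

**(iii)** *Let $D=1$. For all $\lambda$ outside a meagre set, the tilted curve has no isolated local minimum. If such a $\lambda$ lies in the interior of the range of $-\mathcal V_1'$, there are infinitely many local minima in every period.*

**(iv)** *Let $D\ge2$. For all $\lambda$ outside a compact null set, the tilted curve has finitely many critical points per period. All are nondegenerate, and their number is locally constant in $\lambda$.*

**(v)** *The number of local minima per period of $\mathcal V_D$ itself tends to infinity as $D\to\infty$.*

## Some Analytical Calculations

Symbols introduced in a proof are local to it. The letter $\delta$ denotes an arbitrarily small positive number, and implied constants may depend on $\delta$ and $D$.

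### The Scaling Law

We prove Proposition 1. Since $\varphi_n^0$ depends only on initial values within distance $n$, we may take a periodic lattice of side at most $2n+3$. We may assume that $n^{2D+4}a^{3/4}$ is small, as the claim is otherwise trivial. Then $n^2\sqrt a$ is small too. Site indices are mostly suppressed.

Let $x_0,\dots,x_n$ be an uncoupled orbit with the same initial law. Put $q_t=1-x_t^2$, so that $q_{t+1}=4x_t^2q_t$. Define $P_n=0$ and $4P_t=1-\bar x_t+P_{t+1}$, so that $0\le P_t\le\frac23$. For the $N\lesssim n^{D+1}$ labels $\alpha=(i,t)$ with $-1\le t<n$, put
$$y_\alpha=|x_t|,\quad h_\alpha=\tfrac a2(1+\bar x_t+P_{t+1})\quad(t\ge0),\qquad y_\alpha=\sqrt{q_0},\quad h_\alpha=2aP_0\quad(t=-1).$$
Then $0\le h_\alpha\le2a$, and $h_\alpha$ depends only on sites other than $i$. Let $\zeta=a/\max(\sqrt a,\min_\alpha y_\alpha)$, so that $a\le\zeta\le\sqrt a$.

**Shadowing.** Put $\varphi_n=x_n$. Going backwards, let $\varphi_t$ have the signs of $x_t$ and solve
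$$(1-a)\varphi_t^2=\big[\tfrac12\big(1+\varphi_{t+1}-a(1+\bar\varphi_t)\big)\big]_+ .\tag4$$
Brouwer's theorem gives a solution with all coordinates in $[-2,2]$. When the bracket is positive, (4) is (1). Put $e_t=\varphi_t-x_t$ and $d_t=e_t-ax_tP_t$. We claim that
$$|d_t|\le Z_tq_t+b_t,\qquad Z_t=C_1(n-t)\zeta,\quad b_t=C_2(n-t)na\zeta .\tag5$$
By our smallness assumption, $b_t\le a$ and $Z_t^2\le\zeta$.

Assume (5) at time $t+1$, and write $Z=Z_{t+1}$. If the bracket is positive, then
$$2(1-a)(\varphi_t^2-x_t^2)=e_{t+1}+a(x_{t+1}-\bar\varphi_t).\tag6$$
Otherwise the left side is no larger in modulus than the right. Hence $|\varphi_t^2-x_t^2|\le3a+2.1Zx_t^2q_t$. Treating $|x_t|\ge\sqrt a$ and $|x_t|<\sqrt a$ separately gives
$$|e_t|\le3\zeta+2.1Z|x_t|q_t .$$
For $|x_t|\le\frac14$ this yields $|d_t|\le(Z+5\zeta)q_t$.

For $|x_t|>\frac14$ the bracket is positive and $|e_t|\lesssim a+Zq_t$. Substituting $x_{t+1}=1-2q_t$ and the recursion for $P_t$ in (6) gives
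$$4x_td_t=d_{t+1}+O\big((a+Z^2)q_t+a(\zeta+Z)\big).$$
Here $|d_{t+1}|/(4|x_t|)\le Zq_t+b_{t+1}$. So the induction closes if we choose first $C_1$ and then $C_2$ large.

Let $Y_\alpha$ be the quantity inside the bracket of (4) for $t\ge0$, and $1-\varphi_0^2$ for $t=-1$. By (5),
$$Y_\alpha=y_\alpha^2-h_\alpha+O\big(n^2\zeta(y_\alpha^2+a)\big).\tag7$$
Put $\Delta=C_3n^2a^{3/2}$ with $C_3$ large. On the event $G$ that $y_\alpha^2-h_\alpha\ge\Delta$ for all $\alpha$, every $Y_\alpha$ is positive. So $\varphi$ is then a true orbit of (1), starting in the open cube.

**The density.** Let $f$ be the density of the coupled system at time $n$, relative to the product arcsine law. It is a sum over preimages. Each sign pattern in $G$ supplies a different preimage, and given $x_n$ the sign patterns are equally likely. By Hadamard's inequality, the Jacobian of one step is at most $\prod_i4\sqrt{Y_\alpha+a^2}$ in modulus. The uncoupled Jacobian is $\prod_i4y_\alpha$. Including the ratio of initial densities, we get
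$$f(x_n)\ge\mathbb E\Big[1_G\prod_\alpha \frac{y_\alpha}{\sqrt{Y_\alpha+a^2}}\,\Big|\,x_n\Big]\ge\mathbb E[w\mid x_n],\qquad w=1_G\prod_\alpha\omega_\alpha(1-X_\alpha).$$
In the last step we used (7) and put
$$\omega_\alpha=\frac{y_\alpha}{\sqrt{y_\alpha^2-h_\alpha}},\qquad X_\alpha=\min\Big(1,\;Cn^2\zeta+\frac{C\Delta}{y_\alpha^2-h_\alpha}\Big)$$
for $y_\alpha^2>h_\alpha$, with $\omega_\alpha=0$ and $X_\alpha=1$ otherwise.

Condition on all sites other than that of $\alpha$. The weight $\omega_\alpha$ turns the arcsine law of $y_\alpha^2$ on $[0,1]$ into the arcsine law on $[h_\alpha,1]$. Hence the conditional mean of $\omega_\alpha$ is exactly 1, and that of $u_\alpha=(\omega_\alpha-1)_+$ is $O(\sqrt a)$.

Let $U=1+\sum_\alpha(\omega_\alpha-1)$, so that $\mathbb EU=1$. On $G$ we have $\prod\omega_\alpha\ge U\ge1$, and off $G$ some $X_\beta$ equals 1. Therefore
$$(U-w)_+\le\sum_\beta X_\beta\Big(\omega_\beta+\sum_{\alpha\ne\beta}u_\alpha\Big).\tag8$$
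The description of the weighted law and the bound $\mathbb E\zeta\lesssim Na\log(1/a)$ give
$$\mathbb E[X_\beta\omega_\beta]\lesssim\sqrt\Delta+n^2Na\log(1/a).$$

For the cross terms put $v_\alpha=a/(y_\alpha^2+a)$. Then $X_\beta\lesssim n^2\sqrt a$ $+\,v_\beta$. Also $u_\alpha\lesssim a^{-1/4}v_\alpha$ except on the layer $0<y_\alpha^2-h_\alpha<a^{3/2}$, where $\omega_\alpha$ has integral $O(a^{3/4})$. For $\alpha\neq\beta$ we have
$$\mathbb P(y_\alpha<r,\ y_\beta<r')\lesssim rr'.$$
For different sites this is independence. For one site with $\alpha$ earlier, $\{y_\alpha<r\}$ consists of angle intervals centred at points where $y_\beta=1$, and $y_\beta<r'$ on a fraction $O(r')$ of each. It follows that $\mathbb E[v_\alpha v_\beta]\lesssim a$, so $\mathbb E[X_\beta u_\alpha]\lesssim n^2a+a^{3/4}$.

Thus (8) has mean $O(n^2N^2a^{3/4})$. Since $f$ and $U$ both have mean 1, our lower bound for $f$ implies
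$$\|f-\mathbb E[U\mid x_n]\|_1\lesssim n^{2D+4}a^{3/4}.$$

**The self-energy.** It remains to compute $\mathbb E[UV(x^0_n)]$. Only labels $\alpha=(0,t)$ contribute. Write $y_\alpha=\sin(\vartheta/2)$ and $h_\alpha=\sin^2(\gamma/2)$, with $\vartheta$ uniform on $[0,\pi]$. On $\vartheta>\gamma$ we have $\omega_\alpha=(1+O(a))\,\vartheta/\sqrt{\vartheta^2-\gamma^2}$. We use the identity
$$\frac1\pi\int_0^\infty\Big(\frac{\vartheta\,1_{\vartheta>\gamma}}{\sqrt{\vartheta^2-\gamma^2}}-1\Big)\cos M\vartheta\,d\vartheta=-\frac\gamma2J_1(M\gamma).$$
It follows by integrating by parts and differentiating in $\gamma$, from the Mehler–Sonine formula $\int_1^\infty(v^2-1)^{-1/2}\sin(zv)\,dv=\frac\pi2J_0(z)$. The range $\vartheta>\pi$ contributes $O(a)$.

For $t\ge0$ and $k=n-1-t\ge1$ we have $x_n^0=\cos2^k\vartheta$. So $\alpha$ contributes
$$-\tfrac12\mathbb E\big[\gamma\big(\tfrac12J_1(2^k\gamma)-\tfrac16J_1(3\cdot2^k\gamma)\big)\big]+O(a).$$
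Shifting the neighbours' angles by $\pi$ shows that $\gamma^2=2aS+O(4^{-k}a+a^2)$. The derivative of $\gamma J_1(M\gamma)$ with respect to $\gamma^2$ is $\frac M2J_0(M\gamma)$. So for $2^k\le1/a$ we may replace $\gamma$ by $\sqrt{2aS}$, at a total cost $O(a)$.

The terms with $2^k>1/a$ sum to $O(a^{3/4})$, both here and in (3). The label $t=-1$, for which $x_n^0=\cos2^{n-1}\vartheta$, also contributes $O(a^{3/4})$. The terms with $k\le0$ give $O(a)$. This proves Proposition 1. ∎

### Level Sets of $W$

**Proposition 2.** *For every $\delta>0$, uniformly in $y\in\mathbb R$ and $0<r<1$,*
$$\big|\{\theta\in[0,2\pi]:|W(\theta)-y|\le r\}\big|\lesssim r^{1-\delta}.$$

We zoom into an extremal level set to obtain a stationary process. This method goes back to Furstenberg [7] and was developed by Wu [8]. It is used for Weierstrass functions in [6], which also contains the observation that a variable evolving by isometries does not change an entropy rate. The transversality estimate is of the type introduced by Tsujii [9]. Our contradiction comes from two incompatible bounds on the entropy of the local slope.

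*Proof.* Logarithms are to base 2, and $H$ denotes entropy. Put $w(x)=W(2\pi x)$ on $[0,1]$. For a binary word $\omega=(\omega_1,\omega_2,\dots)$, finite or infinite, let $x_0=x$ and $x_j=(x_{j-1}+\omega_j)/2$. Define $Y_\omega$ by
$$Y_\omega''(x)=-4\pi^2\sum_{1\le j\le|\omega|}2^{-j}\sin2\pi x_j,\qquad Y_\omega(0)=Y_\omega'(0)=0 .$$
Words that share their first $l$ digits give functions within $O(2^{-l})$ in $C^2$.

Let $\mathcal F$ consist of the functions $f(x)=w(x)+Y_\omega(x)+sx+c$ with $\omega$ finite. It contains $w-y$. For a digit $X$, the zoom $f\mapsto2f((x+X)/2)$ preserves $\mathcal F$. The new word is $X\omega$, and the new slope $s^+$ satisfies
$$s^++Y'_{X\omega}(x)=s+Y'_\omega(x_1)+2\pi\cos2\pi x_1,\qquad x_1=(x+X)/2 .\tag9$$

Call a word of length $m$ *alive* for $f$ if its closed dyadic interval contains a point where $|f|\le2^{-m}$. Let $N_m$ be the largest number of such words over $f\in\mathcal F$. Zooming shows that $N_{m+m'}\le N_mN_{m'}$. Hence $d=\lim m^{-1}\log N_m$ exists and $N_m\ge2^{dm}$. It suffices to prove $d=0$. Suppose that $d>0$.

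**A stationary process.** For each $n$ choose $f$ with $N_n$ alive words. In each of their intervals fix a point with $|f|\le2^{-n}$. Let $X_1,X_2,\dots$ be the digits of one of these points, chosen uniformly, and let $s_t$ be the slope after $t$ zooms.

Choose $t$ uniformly in $\{0,\dots,n-1\}$. Let $X'$ be a second continuation of $X_1,\dots,X_t$, conditionally independent and with the same conditional law. Shift time by $t$, reduce slopes modulo 1, and take a subsequential limit in law as $n\to\infty$.

We obtain a stationary process $(X_j,s_j)_{j\in\mathbb Z}$ satisfying (9) modulo 1. We also obtain a second future $(X_j')_{j\ge1}$ with the same law as the first. Write $\omega=(X_0,X_{-1},\dots)$, $\xi=0.X_1X_2\ldots$ and $\xi'=0.X_1'X_2'\ldots$. Three properties hold.

(a) $H(X_1',\dots,X_l'\mid X,s_0)\ge dl$ for every $l$.

Before the limit, the chain rule gives the lower bound $dl-O(l^2/n)$, even when we condition on $t$ and all of $X$. Conditional entropy is upper semicontinuous under weak limits.

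(b) Let $\mathcal S$ be a set of at most $2^{dm/2}$ words of length $m$, possibly depending on $X_1,\dots,X_m$. Then $p=\mathbb P(X_1'\ldots X_m'\in\mathcal S)\le\varepsilon_m$, where $\varepsilon_m\to0$.

Before the limit, for $t\le n-m$, the word has at most $N_m$ possible values given $t$ and $X$. Hence $dm\le1+p\,dm/2+(1-p)\log N_m$ in the limit, and $\log N_m=dm+o(m)$.

By (b), $\xi\ne\xi'$ almost surely. Also, the *heavy* words of length $m$, those of probability above $2^{-dm/2}$, have total probability at most $\varepsilon_m$.

(c) Almost surely,
$$s_0=-\frac{(w+Y_\omega)(\xi)-(w+Y_\omega)(\xi')}{\xi-\xi'}\pmod1 .$$

Indeed, before the limit the zoomed function is at most $2^{t-n}$ in modulus at both points.

Let $h$ be the entropy rate of $X$. For large $l$ put $A=(X_0,\dots,X_{1-l})$, $B=(X_1,\dots,X_l)$ and $B'=(X_1',\dots,X_l')$. Each has entropy $hl+o(l)$. Let $[\,\cdot\,]$ denote the dyadic cell of length $2^{-l}$ in $\mathbb R/\mathbb Z$. Put $z_0=s_0+Y_\omega'(\xi)$, and let $z_j$ be its time shifts. Given $(A,B)$, each of $[s_0]$ and $[z_0]$ determines the other up to $O(1)$ choices.

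We claim that
$$H(B\mid A,[s_0])\ge hl-1,\qquad H(A\mid B,[z_0])\ge hl-1 .\tag{10}$$
By (9), $s_j-s_0$ is a function of $X_{\le j}$ for $j\ge0$. So $H([s_j]\mid X_{\le j},[s_0])\le1$. The chain rule over $M$ blocks and stationarity give
$$Mlh-l\le H(X_1,\dots,X_{Ml}\mid X_{\le0},[s_0])\le M\big(H(B\mid X_{\le0},[s_0])+1\big).$$
Letting $M\to\infty$ proves the first inequality. By (9) again, $z_1-z_0=2\pi\cos2\pi\xi$ depends only on the future. So the second inequality follows in the same way with time reversed.

We now estimate $e=H([s_0]\mid A)$ from both sides.

**Upper bound.** With probability $1-o(1)$ we have $|\xi-\xi'|\ge1/l$. In that case (c) and (2) determine $s_0$ from $(A,B,B')$ to within $O(l^22^{-l})$. Hence $H([s_0]\mid A,B,B')=o(l)$. By (a) and (10),
$$e+(hl-1)+dl\le H([s_0],B,B'\mid A)\le2hl+o(l).$$
Thus
$$e\le(h-d)l+o(l).\tag{11}$$

**Lower bound.** Let $(\tilde A,[\tilde s])$ be a conditionally independent copy of $(A,[s_0])$ given $(B,[z_0])$. By (10),
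$$H([z_0]\mid B)\ge H([s_0]\mid A,B)-O(1)\ge e-o(l),\qquad H(A,\tilde A\mid B,[z_0])\ge2hl-2.$$
Consequently
$$H(A,\tilde A,B,[z_0])\ge3hl+e-o(l),\qquad H(A,\tilde A,B)\ge3hl-2 .\tag{12}$$
We shall show that
$$H(B\mid A,\tilde A,[s_0],[\tilde s])=o(l).\tag{13}$$
Granting this, $H(A,\tilde A,B,[z_0])\le2H(A,[s_0])+o(l)=2hl+2e+o(l)$. With (12) we get $e\ge hl-o(l)$, which contradicts (11).

To prove (13), let $\xi_B$ be the dyadic point with digits $B$, and put $\Gamma=Y_A'-Y_{\tilde A}'$. Then $\Gamma(\xi_B)=\tilde s-s_0+O(2^{-l})$ modulo 1. Suppose $A$ and $\tilde A$ first differ in position $k+1$. Then $\Gamma'(x)=-4\pi^22^{-k}\Psi(x_k)$, where
$$\Psi(y)=\sum_{j\ge1}2^{-j}(\sin2\pi y_j-\sin2\pi\tilde y_j),$$
and $y_j,\tilde y_j$ are generated from $y$ by the remaining digits. The points $y_1,\tilde y_1$ differ by $\frac12$, and $y_2,\tilde y_2$ differ by $\pm\frac14$ modulo 1. Therefore
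$$|\Psi-\sin2\pi y_1|\le\tfrac{\sqrt2}4+\tfrac12,\qquad\big|\tfrac1{2\pi}\Psi'-\tfrac12\cos2\pi y_1\big|\le\tfrac{\sqrt2}{16}+\tfrac1{24}.$$
So $|\Psi|\le\frac1{25}$ implies $|\Psi'|\ge\frac12$. As $\Psi'$ is bounded, for small $\rho$ the set $\{|\Psi|\le\rho\}$ consists of $O(1)$ intervals of length $O(\rho)$.

Fix $\epsilon>0$, and put $m=\lfloor\epsilon l\rfloor$ and $\rho=4^{-m}$. If $k<m$, then $|\Gamma'|\gtrsim8^{-m}$ outside $O(1)$ exceptional intervals of length $O(2^{-m})$. Let $E$ be the event that $k\ge m$ (including $A=\tilde A$), or that $\xi_B$ lies in an exceptional interval. Off $E$, the conditioning in (13) leaves $O(8^m)$ choices for $B$.

Let $E'$ be the part of $E$ on which the first $m$ digits of neither $A$ nor $B$ form a heavy word, reading both in time order. Under the product $Q$ of the laws of $A$, $\tilde A$ and $B$, we have $Q(E')\lesssim2^{-dm/2}$. By (12), the joint law has relative entropy $o(l)$ with respect to $Q$. Hence
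$$\mathbb P(E')\le\frac{1+o(l)}{\log(1/Q(E'))}\to0 .$$
Heavy words have probability $o(1)$, so $\mathbb P(E)\to0$. The left side of (13) is therefore at most $3\epsilon l+o(l)$. Since $\epsilon$ is arbitrary, (13) follows. ∎

### Averaging over the Neighbours

By Proposition 2, $R(\theta)$ has a density $p$ for $\theta$ uniform on $[0,\pi]$. For integrable $q$ and large $t$, put
$$\|q\|_t=\sup_{|\eta|\le1/t}\|q(\cdot+\eta)-q\|_{L^1}.$$

**Lemma 3.** $\|p\|_t\lesssim t^{-1/2+\delta}$.

*Proof.* Put $\mu=t^{-1/2}$ and $L=\log t$. Divide $[0,\pi]$ into equal intervals of length about $\mu/L$, and discard those that meet $\{|W|\le\mu\}$. By (2), $|W|\lesssim\mu$ on the discarded intervals. By Proposition 2, their total length is $O(\mu^{1-\delta})$, and this bounds their contribution.

What remains consists of $O(L\mu^{-\delta})$ intervals $J$. On each, $R$ is monotone and contributes the density $1/(\pi|W|)\le1/\mu$. The ends of $R(J)$ contribute $O(\mu)$ to the translation difference.

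If $\theta,\theta'\in J$ and $R(\theta')=R(\theta)+\eta$, then $|\theta-\theta'|\le\mu$. So $|W(\theta)-W(\theta')|\lesssim\mu L$, and $|W(\theta)|\lesssim L|W(\theta')|$. These points contribute at most a constant times
$$\mu L^2\int_{|W|>\mu}\frac{d\theta}{|W|}\lesssim L^2\mu^{1-\delta},$$
again by Proposition 2. ∎

**Lemma 4.** *Let $q_1,\dots,q_m$ be integrable with compact support. Let $\chi_0$ be continuous, with successive antiderivatives $\chi_1,\dots,\chi_m$. Suppose that $|\chi_r|\le Mt^{-r}$ for $0\le r\le m$, within distance $m/t$ of the sum of the supports. Then*
$$\Big|\int\chi_0\,(q_1*\dots*q_m)\Big|\lesssim M\prod_i\|q_i\|_t .$$

*Proof.* Mollify at scale $1/t$ to write $q_i=\tilde q_i+(q_i-\tilde q_i)$. Then $\|q_i-\tilde q_i\|_1\le\|q_i\|_t$ and $\|\tilde q_i'\|_1\lesssim t\|q_i\|_t$. Expand the convolution, and integrate by parts once on each factor $\tilde q_i$. ∎

The function $\sqrt S\,J_1(t\sqrt S)$, extended by zero to $S<0$, has the antiderivatives $(2/t)^rS^{(r+1)/2}J_{r+1}(t\sqrt S)$. Thus, for the integrand of (3) and supports in a bounded interval $[0,\sigma]$, Lemma 4 applies with
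$$M\lesssim t^{-1/2}(\sigma+1/t)^{1/4}.\tag{14}$$

**Lemma 5.** *Let $f$ be odd, with compactly supported Fourier transform and $|f(t)|\lesssim(1+|t|)^{-\gamma}$. Then $\sum_kf(2^ku)$ is locally $C^\alpha$ on $(0,\infty)$ for $0<\alpha<\gamma$.*

*Proof.* Each derivative of $f$ is the convolution of $f$ with a Schwartz function, so it obeys the same decay bound. On compact intervals, the $k$th term has $C^\alpha$ norm $O(2^{k(\alpha-\gamma)})$ for $k\ge0$, and $O(2^k)$ for $k<0$. ∎

*Proof of (i).* The variable $2DS$ has density $p^{*2D}$. Lemmas 3 and 4 with (14) give $|g(t)|\lesssim t^{-1/2-D+\delta}$. The formula
$$J_1(z)=\frac1{\pi i}\int_{-1}^1\frac{\xi e^{iz\xi}}{\sqrt{1-\xi^2}}\,d\xi\tag{15}$$
shows that $g$ has compactly supported Fourier transform. Lemma 5 now applies. ∎

### 1-Dimensional Case

For the lower bound we isolate one explicit singularity of $p*p$. It comes from one neighbour at angle $0$ and the other at angle $\pi$. As $\theta\downarrow0$,
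$$W(\theta)=\theta\log_2(1/\theta)+O(\theta),\qquad R(\theta)=\tfrac12\theta^2\log_2(1/\theta)+O(\theta^2).$$
Moreover $R(\pi-\theta)=2\cos\theta+R(\theta)$. So $0$ and $\pi$ are isolated critical points, with values $0$ and $2$. The corresponding branches of $p$, evaluated at $r$ and at $2+r$ respectively, are both
$$\frac{1+o(1)}{\pi\sqrt{r\log_2(1/r)}}\qquad(r\downarrow0).\tag{16}$$

**Lemma 6.** *There is $\eta_0>0$ such that $R>2+\eta_0$ at all critical points in $(0,\pi)$.*

*Proof.* On $[\frac\pi4,\frac\pi2]$ we have $W\ge\sin\theta+\frac12\sin2\theta-\frac12>0$. The identity $W(\theta)=\sin\theta+\frac12W(2\theta)$ extends positivity to $(0,\frac\pi2]$.

Now let $\theta=\pi-\tau$ and $c=\cos\tau$. If $0\le c<\frac35$, then $\sin4\tau\le0$, and $W(\theta)\ge(1-c)\sin\tau-\frac14>0$. If $\frac35\le c<1$, the first three terms of $R$ give
$$R(\theta)-2\ge(1-c)\big[\tfrac12(1+c)(1+c^2)-1\big]>0 .$$
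The critical points in $(0,\pi)$ form a compact set, so the lemma follows. ∎

*Proof of (ii).* **Decomposition.** Choose a smooth $\beta\ge0$, supported in $[\frac12,2]$, with $\sum_{j\in\mathbb Z}\beta(2^jr)=1$ for $r>0$. Let $p_{0,j}$ and $p_{\pi,j}$ be the two branches (16) multiplied by $\beta(2^jr)$.

On their supports, the distance $\theta$ from the critical point is of order $(2^{-j}/j)^{1/2}$, and $|W|\asymp j\theta$. A shift of $r$ by $\rho2^{-j}$, with $\rho$ small, changes $\theta$ by $O(\rho\theta)$. By (2), it changes $W$ by a relative amount $O(\rho\log(2/\rho))$. Hence
$$\|p_{0,j}\|_t+\|p_{\pi,j}\|_t\lesssim B_j:=2^{-j/2}j^{-1/2}\min\big(1,(2^j/t)^{3/4}\big),\qquad\sum_jB_j\lesssim t^{-1/2}.\tag{17}$$

Let $p_0$ and $p_\pi$ be the sums of these pieces over $j\ge j_0$. They are supported in $[0,\eta]$ and $[2,2+\eta]$, where $\eta=2^{1-j_0}$ will be small. Using a further cutoff in $\theta$ around the remaining critical points, write
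$$p=p_0+p_\pi+p_c+p_{\rm reg}.$$
Here $p_c$ is supported in $[2+\eta_0,\frac83]$, and $p_{\rm reg}$ comes from angles where $W$ is bounded away from zero. By (2), $\|p_{\rm reg}\|_t\lesssim t^{-3/4}$.

Write $g=g_1+g_2$, where $g_2$ comes from the part $p_0*p_0+p_{\rm reg}*(2p-p_{\rm reg})$ of $p*p$. By Lemmas 3 and 4, the second summand contributes $O(t^{-7/4+\delta})$. By (14) and (17), the first contributes at most a constant times
$$t^{-1/2}\sum_{j\le j'}(2^{-j}+1/t)^{1/4}B_jB_{j'}\lesssim t^{-7/4}\log t .$$
So $\sum_kg_2(2^ku)$ is locally $C^\alpha$ for every $\alpha<\frac74$.

The function $g_1$ comes from $2p_0*p_\pi$, $2p_0*p_c$ and $(p_\pi+p_c)^{*2}$. These correspond respectively to
$$S\in[1,1+\eta],\qquad S\in[1+\tfrac{\eta_0}2,\tfrac43+\tfrac\eta2],\qquad S\in[2,\tfrac83].$$
On these ranges consider the frequencies $2^j\sqrt S$ and $3\cdot2^j\sqrt S$ for $j\in\mathbb Z$. Only $\sqrt S$ on the first range comes near 1. Choose $\eta_1$ small, and then $\eta<\eta_1/4$, so that all other frequencies avoid $(1-\eta_1,1+2\eta_1)$.

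**A wave packet test.** We use the classical method of testing against a wave packet [10, 11]. Let $\psi$ be a Schwartz function such that $\hat\psi(\nu)=\int e^{i\nu v}\psi(v)\,dv$ is supported in $|\nu-1|<\eta_1$ and equals 1 on $|\nu-1|\le\eta_1/2$. All moments of $\psi$ vanish.

The function $K(u)=\sum_jg_1(2^ju)$ is bounded on $\mathbb R$. Suppose that (ii) fails at $u_0$. We may assume $\frac32<\alpha<\frac74$. Then $K$ differs from an affine function by $O(|u-u_0|^\alpha)$, and so
$$I_k:=\int K(u_0+2^{-k}v)\psi(v)\,dv=O(2^{-k\alpha}).\tag{18}$$

Put $t=2^ku_0$. Then $I_k=\sum_j\int g_1(2^j(t+v))\psi(v)\,dv$. By (15),
$$\mathcal T(\nu):=\int J_1(\nu(t+v))\psi(v)\,dv=\frac1{\pi i}\int_{-1}^1\frac{\xi e^{i\nu t\xi}\hat\psi(\nu\xi)}{\sqrt{1-\xi^2}}\,d\xi .$$
This vanishes for $0<\nu\le1-\eta_1$. For $\nu\ge1+2\eta_1$, two integrations by parts give $\mathcal T(\nu)=O(\nu^{-2}t^{-2})$. For $1\le\nu\le1+\eta$, the standard endpoint expansion at $\xi=1$ gives
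$$\mathcal T(\nu)=c\,(\nu t)^{-1/2}e^{i\nu t}\big(1+c'/(\nu t)\big)+O(t^{-5/2}),\qquad c\ne0 .$$
Lemma 4 applies, with $M=O(1)$, to $e^{it\sqrt S}$ times any smooth amplitude supported near $S=1$. With (17), it shows that the $c'$ term contributes $O(t^{-5/2})$. Hence
$$I_k=c\,t^{-1/2}\int S^{1/4}e^{it\sqrt S}(p_0*p_\pi)(\sigma)\,d\sigma+O(t^{-2}),\qquad S=\sigma/2.\tag{19}$$

Multiply the last integral by $e^{-it}\,t\log_2t$, and expand it into the terms $p_{0,k+m}*p_{\pi,k+m'}$. By Lemma 4 and (17), each term is bounded by a constant times
$$(1+|m|)(1+|m'|)\,2^{-(|m|+|m'|)/4},$$
uniformly in $k$. This bound is summable.

For fixed $m,m'$, substitute $r=x/t$ and $r'=x'/t$ in the two factors. Then $t\sqrt S=t+(x+x')/4+o(1)$. By (16), the term converges to $F_mF_{m'}$, where
$$F_m=\frac1\pi\int_0^\infty\beta(2^mx/u_0)\,x^{-1/2}e^{ix/4}\,dx .$$
By dominated convergence, the normalized integral tends to
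$$\Big(\frac1\pi\int_0^\infty x^{-1/2}e^{ix/4}\,dx\Big)^2=\frac{4i}\pi\ne0 .$$
So (19) gives $|I_k|\asymp2^{-3k/2}/k$, which contradicts (18). ∎

*Proof of (iii).* Call an interval a *dip* of a function if some interior value is below both end values. Every dip of a continuous function contains a local minimum. A continuous function without dips is first nondecreasing and then nonincreasing.

Put $G=\mathcal V_1'$. By (ii) and Lebesgue's differentiation theorem, $G$ is monotone on no interval. For a compact interval $I$ with rational ends, let $E_I$ be the set of $y\in G(I)$ with the following property: for some $u_0\in I$, we have $G\le y$ on $I$ to the left of $u_0$, and $G\ge y$ on $I$ to its right. This set is closed.

Suppose that $E_I$ contained an interval $(y_1,y_2)$. Then $G$ would take values in $(y_1,y_2)$ throughout some subinterval of $I$. There we could find $u<u'$ with $G(u)>G(u')$. No $y$ strictly between these two values belongs to $E_I$, a contradiction. So $\bigcup_IE_I$ is meagre.

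Near an isolated local minimum there are no dips on either side. So the tilted curve decreases towards that minimum and increases after it. Hence $-\lambda\in E_I$ for some $I$, which proves the first assertion.

If $\lambda$ is interior to the range of $-G$, then $G+\lambda$ takes both signs. Since $G(2u)=G(u)$, the tilted curve has a local minimum. That minimum is not isolated, and scaling gives infinitely many in every period. ∎

These minima also appear in the lattice itself. By (ii) the tilted curve is constant on no interval, so its minima lie in arbitrarily short dips. Dips survive small uniform perturbations. Take $\lambda$ as in the second part of (iii), and $n=\lceil\log_2(1/a_0)\rceil$. By Proposition 1, the number of local minima of $\langle V\rangle_{a,n}+\lambda\sqrt{2a}$ for $a\in[a_0,4a_0]$ tends to infinity as $a_0\to0$.

### D-Dimensional Case

*Proof of (iv).* For $D\ge2$, part (i) shows that $G=\mathcal V_D'$ is continuously differentiable. It is a function on the circle obtained by identifying $u$ with $2u$. By Sard's theorem its critical values form a compact null set. If $-\lambda$ is not such a value, all zeros of $G+\lambda$ are simple. They are therefore finite in number, and their number is locally constant by the implicit function theorem. ∎

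*Proof of (v).* As $D\to\infty$, $S$ tends to $\frac43$ in probability. Thus $\mathcal V_D$ converges locally uniformly to the function $\mathcal V_\infty$ obtained by putting $S=\frac43$ in (3).

Rescale $u$ so that $S=1$, and apply the wave packet test to $\mathcal V_\infty(u)/u$. Only the frequency 1 contributes to leading order, so $|I_k|\asymp2^{-k/2}$ at every $u_0$. Differentiability at $u_0$ would give $I_k=O(2^{-k})$. Hence $\mathcal V_\infty$ is nowhere differentiable, and so monotone on no interval. It therefore has a dip in every interval. Any finite number of disjoint dips persists in $\mathcal V_D$ for large $D$. ∎

## Conclusion

We have determined why the self-energy curves of [2] look different in one and in several dimensions. Every neighbour smooths the curve by half a derivative, and two neighbours are too few to give it a second derivative anywhere. For $D=1$, none of the minima used to assign fermion masses is a harmonic well of the limiting curve.

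No finite count of these minima is stable either. If the curve has a dip at all, as the simulations indicate, then arbitrarily small tilts give it infinitely many minima per period. For $D\ge2$ a generic count is finite and stable, although a single minimum cannot persist in high dimensions.

Several questions remain open. We have not decided whether the untilted case $\lambda=0$ belongs to the exceptional sets in (iii) and (iv). We have not proved that there is exactly one minimum for $D=2,3,4$, and the exponent $D+\frac12$ is shown to be optimal only for $D=1$. Finally, Proposition 1 concerns times that diverge as $a\to0$. It does not cover the infinite-time limit at fixed $a$, where stable synchronised states [12] would have to be controlled.
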